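\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\U{\mathcal U}
\newcommand\ol[1]{\overline{#1}}
\newcommand\inv{^{-1}}
\newcommand\Dih{\operatorname{Dih}}
\newcommand\GL{\operatorname{GL}}

\begin{document}
\title[Simply reducible groups]{Finite simply reducible groups and quaternion algebras over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15, 20D10, 20D25, 11S45}
\keywords{Simply reducible group, multiplicity-free tensor product, Frattini subgroup, quaternion algebra}
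\begin{abstract}
We classify the finite simply reducible groups modulo the Sylow $2$-subgroup of their Frattini subgroup. The quotients that occur are precisely the direct products of groups from three explicit families: generalized dihedral groups, motion groups of finite planes of characteristic two, and finite quotients of $D^\times/k^\times$, where $D$ is the quaternion division algebra over a local field $k$ of odd residue characteristic. This solves Strunkov's Problem 11.94 from the Kourovka Notebook for all groups whose Frattini subgroup has odd order. For arbitrary simply reducible groups we determine the Sylow subgroups of odd order, and show that the Fitting height is at most three, while the derived length is unbounded.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Following Wigner \cite{Wig}, a finite group is called \emph{simply reducible}, or an \emph{SR-group}, if every element is conjugate to its inverse and the tensor product of any two irreducible complex representations is multiplicity-free. In Problem 11.94 of the Kourovka Notebook \cite{Kou}, Strunkov asked for a description of these groups, and in particular whether they are solvable. Solvability was proved by Kazarin and Chankov \cite{KC}, building on \cite{KY}; see \cite{Vel} for a recent generalization. The description has remained open. Yanishevskii \cite{Yan} described, modulo the Frattini subgroup, the SR-groups of order $2^np^m$ with a dihedral Sylow $2$-subgroup. Luan \cite{Luan} recently listed all SR-groups of order at most $2000$ by computer, and counted those of order $2m$ with $m$ odd, $4p^e$, and $8p$.

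We determine $G/O_2(\Phi(G))$ for every SR-group $G$. By Theorem~\ref{thm:main} it is a direct product of groups of the following kinds, and every such product is an SR-group: generalized dihedral groups of twice odd order; the motion groups $\F_{q^2}\rtimes\mathrm O_2^-(q)$ with $q$ even; and an explicit family of finite quotients of $D^\times/k^\times$, where $D$ is the quaternion division algebra over a local field $k$ of odd residue characteristic. This is a complete classification when $\Phi(G)$ has odd order, for instance when $G$ has no nontrivial normal $2$-subgroup. It implies that $G''$ is nilpotent for every SR-group. We do not determine the subgroup $O_2(\Phi(G))$, so that part of Strunkov's problem, including the case of $2$-groups, stays open.

That $D^\times$ has multiplicity-free tensor products is due to D.~Prasad \cite{Pra}. Our main point is the converse: away from the prime two, every SR-group is assembled from these examples and from dihedral ones, and the only way to assemble them is the direct product. The proof rests on Mackey's characterization of SR-groups by self-inverse double cosets. The classification of finite simple groups enters only through \cite{KC}.

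\section{Preliminaries}
\label{sec:preliminaries}

We say that $g$ \emph{inverts} $x$ if $gxg\inv=x\inv$. Consider the permutation representation of $G^3$ on the cosets of the diagonal subgroup. Its Frobenius-Schur indicator is the number of self-inverse double cosets, and the sum of the squares of its multiplicities is the number of all double cosets. Comparing the two leads to Mackey's criterion \cite{Mac}, see also \cite[Thm.~4.4]{GPPRV}: a finite group $G$ is an SR-group if and only if
\begin{equation}\label{eq:SR}
\text{for all }x,y\in G\text{ there is }g\in G\text{ that inverts both }x\text{ and }y.
\end{equation}
Thus quotients and direct products of SR-groups are SR-groups. An SR-group has no nontrivial quotient of odd order, and no nontrivial central element of odd order. We use throughout that finite SR-groups are solvable \cite{KC}.

We need the following standard facts on the Frattini and Fitting subgroups of a finite solvable group $G$, see \cite[Ch.~III]{Hup}. The subgroup $F(G)$ centralizes all chief factors, and $F(G/\Phi(G))=F(G)/\Phi(G)$. If $\Phi(G)=1$, then $F(G)$ is a direct product of minimal normal subgroups and has a complement, which acts faithfully on it. Forming $\Phi$ commutes with direct products, and with quotients by normal subgroups contained in $\Phi(G)$.

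For an abelian group $A$ we write $\Dih(A)=A\rtimes C_2$, where $C_2$ acts by inversion. We allow $A=1$.

\begin{Rem}\label{rem:dih}
Let $N$ have twice odd order, so that $N=C\rtimes\langle t\rangle$ with $|C|$ odd. If every element of $C$ is inverted by an element of $N$, then $C$ is abelian and $N=\Dih(C)$. Indeed, an element of $C_C(t)$ is then inverted by an element of $C$, hence is trivial, and a fixed-point-free automorphism of order two is the inversion.
\end{Rem}

Let $q=p^f$ be a prime power. Let $V_q$ be the additive group of $\F_{q^2}$, and $\ol v=v^q$. For $a\ol a=1$ we call $v\mapsto av$ a \emph{rotation} and $v\mapsto a\ol v$ a \emph{reflection}. These maps form a dihedral group $\Delta_q\cong\mathrm O_2^-(q)$ of order $2(q+1)$, and we put
\begin{equation*}
E_q=V_q\rtimes\Delta_q.
\end{equation*}
For example $E_2\cong S_4$ and $E_3\cong S_3\wr C_2$. We denote by $\rho$ a generator of the group of rotations. Since $\F_p[\rho]=\F_{q^2}$, the module $V_q$ is irreducible and $\Phi(E_q)=1$.

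A vector $v\neq0$ is negated by exactly two elements of $\Delta_q$: the rotation $-1$ (which is the identity if $q$ is even), and one reflection $s_v$. Every reflection is of this form, and the vectors negated by $s_v$ are those in $\F_qv$. Finally, $\delta$ denotes the character of $\Delta_q$ that is $1$ on rotations and $-1$ on reflections. For odd $q$ we also view it as a module of order $p$. Then $\delta\otimes V_q\cong V_q$, by multiplication with an element $\theta\neq 0$ satisfying $\ol\theta=-\theta$.

\section{General Results}
\label{sec:general-results}

We begin with primitive groups. Up to and including Proposition~\ref{prop:primitive}, $V$ is a finite $\F_p$-vector space and $H\leq\GL(V)$ is an irreducible subgroup such that $V\rtimes H$ is an SR-group. We call $x\in H$ \emph{free} if it fixes no nonzero vector, and a subgroup \emph{semiregular} if all its nontrivial elements are free. Abelian semiregular groups are cyclic. A free involution exists only for odd $p$, and equals $-1$.

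\begin{Lem}\label{lem:affine}
Let $x,y\in H$ and $u\in V$.
\begin{enumerate}
\item There is $h\in H$ that inverts $x$ and satisfies $hu=-u$.
\item If $x$ is free, there is $h\in H$ that inverts $x$ and $y$ and satisfies $yhu=-u$.
\item If $x$ is free, then $\F_p[x]$ is a field. In particular $\langle x\rangle$ is semiregular.
\item If $x$ is free of prime order $r$, then every nontrivial element of $C_H(x)$ of order prime to $r$ is free.
\end{enumerate}
\end{Lem}
\begin{proof}
For (1) apply \eqref{eq:SR} to $x$ and the translation by $u$. For (2) apply it to $x$ and the affine map $v\mapsto yv+u$. An affine map inverting $x$ preserves the only fixed point $0$ of $x$, so it is an element $h\in H$. That it inverts the second map means $hyh\inv=y\inv$ and $hu=-y\inv u$.

For (3) choose an irreducible polynomial $\varphi$ and $u\neq0$ with $\varphi(x)u=0$. For any $y$, and $h$ as in (2), we get $\varphi(x\inv)y\inv u=-h\varphi(x)u=0$. The vectors $y\inv u$ span $V$, so $\varphi(x\inv)=0$.

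If $c$ is an element as in (4), then $x$ and $c$ are both powers of $xc$. Hence $xc$ is free, and so is $c$ by (3).
\end{proof}

\begin{Lem}\label{lem:blocks}
If $H$ permutes the nonzero summands in a decomposition $V=\bigoplus_{i\in\Omega}M_i$, then $|\Omega|\leq3$.
\end{Lem}
\begin{proof}
Assume $|\Omega|\geq4$. The group $\ol H$ induced on $\Omega$ is transitive. We have $|M_i|\geq3$, since otherwise the sum of the nonzero vectors of the $M_i$ would be fixed by $H$. Given $x$ and $u$, we always let $h$ be as in Lemma~\ref{lem:affine}(1). It stabilizes the support of $u$ in $\Omega$, and permutes the cycles of $x$ on $\Omega$, reversing their direction.

Suppose some $x$ has a cycle $(0\;1\;\dots\;\ell-1)$ with $\ell\geq4$. Take distinct nonzero $v,w\in M_0$ and $u=v+xv+x^2w$. Then $h$ fixes $1$ and switches $0$ and $2$, so $hxv=-xv$ and $hv=-x^2w$. The first equation gives $hv=-x^2v$, a contradiction.

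Thus all cycles have length at most three. So $\ol H$ has exponent dividing $6$, and its Sylow $2$-subgroup $S$ is elementary abelian. A solvable group with abelian Sylow $2$-subgroups has $2$-length at most one \cite[VI.6]{Hup}, and $\ol H$ has no nontrivial quotient of odd order. Hence $\ol H=T\rtimes S$ for a $3$-group $T$.

Suppose $T\neq1$. Then $S$ has a common eigenvector in $\Omega_1(Z(T))$, so $\ol H$ has a normal subgroup $\langle a\rangle$ of order three, and $a$ moves every point. No involution commutes with $a$, since its product with $a$ would have a cycle of length six. Thus $|S|=2$, and $\ol H=\Dih(T)$ by Remark~\ref{rem:dih}. The normalizer of a Sylow subgroup is transitive on the fixed points of that subgroup, and $S$ is its own normalizer; so an involution of $\ol H$ fixes at most one point. Now let $x\in H$ induce $a$, let $(0\;1\;2)$ be one of its cycles, and let $j$ be a further point. Take $u=v+xv+w$ with nonzero $v\in M_0$ and $w\in M_j$. Then $h$ induces an involution that fixes $2$ and $j$, a contradiction.

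So $\ol H$ is a regular elementary abelian $2$-group. Let $K$ be the kernel of $H\to\ol H$, and $x\notin K$. For any nonzero $v$ in any $M_i$ take $u=v+xv+w$, with $w\neq0$ in a third summand. A set of three points has trivial stabilizer in $\ol H$, so $h\in K$. From $hv=-v$ and $hxv=-xv$ we get $x^2v=v$. Thus every element outside $K$ is an involution, and therefore inverts every element of $K$. As $|H:K|\geq4$, some element outside $K$ is a product of two such elements, so $K$ has exponent at most two. But then $H$ is an elementary abelian $2$-group, and $\dim V=1$.
\end{proof}

\begin{Lem}\label{lem:plane}
Let $x\in H$ satisfy $x^2\neq1$, and assume that $C=C_H(x)$ is semiregular. Then $(V,H)\cong(V_q,\Delta_q)$ for a power $q$ of $p$.
\end{Lem}
\begin{proof}
The elements inverting $x$ form a coset $I$ of $C$. A vector $u\neq0$ is negated by at most one of them, since $C$ is semiregular. For $y\in C$, the element $yh$ from Lemma~\ref{lem:affine}(2) lies in $I$, negates $u$, and inverts $y$. So exactly one $t\in I$ negates $u$, and it inverts every element of $C$. Also $t^2\in C$ fixes $u$, so $t^2=1$. Hence $C$ is cyclic, of order $n\geq3$ say, and $C\cup I$ is dihedral.

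By Lemma~\ref{lem:affine}(3), $K=\F_p[C]$ is a field. The elements of $I$ induce on it an automorphism of order two inverting $C$. So $|K|=q^2$ for some $q$, and $n$ divides $q+1$. Put $d=\dim_KV$. By Galois descent each element of $I$ negates exactly $q^d$ vectors. Therefore $n(q^d-1)=q^{2d}-1$, which forces $d=1$ and $n=q+1$. We may thus identify $V=V_q$ and $C\cup I=\Delta_q$.

Let $y$ be a conjugate of $x$, and $I_y$ the set of elements inverting it. Each element of $I_y$ is the only one negating a suitable vector, so Lemma~\ref{lem:affine}(2) gives $I_y=y(I\cap I_y)$. Hence $I_y=I$. It follows that $C$ is normal in $H$, so $H$ acts semilinearly over $K$, and its $K$-linear elements are those of $C$.

Finally let $y\in H$ be arbitrary. The $q+1$ elements of $yI$ are semilinear with respect to the same automorphism of $K$, of order $e$ say, and each negates at most $q^{2/e}$ vectors. By Lemma~\ref{lem:affine}(2) every vector is negated by one of them. So $(q+1)(q^{2/e}-1)\geq q^2-1$, whence $e\leq2$ and $y\in\Delta_q$.
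\end{proof}

\begin{Prop}\label{prop:primitive}
Either $|V|=p$ and $H=\{\pm1\}$, or $(V,H)\cong(V_q,\Delta_q)$ for a power $q$ of $p$.
\end{Prop}
\begin{proof}
If $H=1$, then $|V|=2$. Otherwise let $B$ be a minimal normal subgroup of $H$. It is an elementary abelian $r$-group with $C_V(B)=0$, and $r\neq p$. By Lemma~\ref{lem:blocks}, $V$ has at most three homogeneous components under $B$.

\emph{Step 1: $H$ contains a free element.} The kernels of the components have index $r$ in $B$. They cannot cover $B$ unless $r=2$ and there are three components $M_0,M_1,M_2$; apart from this case, $B$ contains a free element.

In the exceptional case choose $x\in H$ inducing $(0\;1\;2)$. For nonzero $v,w\in M_0$, Lemma~\ref{lem:affine}(1) with $u=v+xw$ gives an element $h$ that inverts $x$ and satisfies $hv=-xw$. Let $h_0$ be such an element for $w=v$. Then $x\inv hh_0\inv x$ commutes with $x$ and maps $v$ to $w$. So the stabilizer $J$ of $M_0$ in $C_H(x)$, which acts faithfully on $M_0$, is transitive on its nonzero vectors. In particular $J$ is a primitive linear group, and nontrivial since $p$ is odd. A minimal normal subgroup of $J$ is abelian and acts homogeneously, so it is generated by an element without nonzero fixed vectors in $M_0$. This element commutes with $x$, so it is free.

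\emph{Step 2: the case $p=2$.} Here $r$ is odd, so there is a free $x\in B$. By Lemma~\ref{lem:affine}(4), $C=C_H(x)$ has odd order. By Lemma~\ref{lem:affine}(2), Remark~\ref{rem:dih} applies to the group of all elements that centralize or invert $x$. Thus $C$ is abelian.

Let $A\leq C$ be normal in $H$, let $M$ be a homogeneous component under $A$, and $0\neq u\in M$. For $y\in H$, Lemma~\ref{lem:affine} gives $h,h'$ inverting $x$ with $hu=-y\inv u$ and $h'u=-u$. Then $hh'\in C$ preserves $M$ and maps $u$ to $y\inv u$. Hence $M=V$, and $A$ is semiregular. Taking $A=B$ we see that $B=\langle x\rangle$, so $C$ is normal. Taking $A=C$ we see that Lemma~\ref{lem:plane} applies.

\emph{Step 3: $p$ is odd, reduction to $2$-groups.} By Step 1 and Lemma~\ref{lem:affine}(3) there is a free element $x$ of prime order. Apply Lemma~\ref{lem:affine}(2) with an element $y$ inverting $x$. Then $yh\in C_H(x)$ negates a nonzero vector, so $C_H(x)$ has even order. Either $x$ is itself an involution, or Lemma~\ref{lem:affine}(4) provides a free one. So $-1\in H$. Applying Lemma~\ref{lem:affine}(4) to $-1$ shows that all nontrivial elements of odd order are free. If $H$ has an element of odd prime order, then the involutions in its centralizer are free as well. This centralizer is then semiregular, and Lemma~\ref{lem:plane} applies.

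\emph{Step 4: $p$ is odd and $H$ is a $2$-group containing $-1$.} Let $A$ be a maximal abelian normal subgroup, so that $C_H(A)=A$. If $|A|=2$, then $H=\{\pm1\}$. If $A$ is cyclic of larger order, it is semiregular, and Lemma~\ref{lem:plane} applies to a generator. Otherwise, by Lemma~\ref{lem:blocks}, there are exactly two homogeneous components $M_1,M_2$ under $A$. On each of them $A$ induces a cyclic semiregular group of the same order $n$, and $A$ contains $s=(1,-1)$. If $n=2$, then $H$ is dihedral of order eight, and Lemma~\ref{lem:plane} applies to an element of order four.

It remains to exclude $n\geq4$. If $(b_1,1)\in A$ with $b_1\neq1$, then $(b_1,-1)$ is free, so $b_1^2=1$ by Lemma~\ref{lem:affine}(3). Hence $|A|=2n$, and $A=\langle b,s\rangle$ for a free element $b$. Let $I$ be the set of elements inverting all of $A$. By Lemma~\ref{lem:affine}(2) for $b$ and $s$, any two vectors $u_1\in M_1$ and $u_2\in M_2$ are negated by a common element $t\in I$. In particular $I$ is a coset of $A$. For $u_1,u_2\neq0$ we have $t^2=1$, so $I$ induces on $M_i$ a set $I_i$ of $n$ involutions. Each of these negates a nonzero vector, and no two negate the same one. Thus the restriction map $I\to I_1\times I_2$ is onto, and $2n\geq n^2$, a contradiction.
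\end{proof}

The next theorem contains the case of biprimary groups with a dihedral Sylow $2$-subgroup studied in \cite{Yan}. We also recall that the supersolvable case, in which only generalized dihedral factors occur, is treated in Chankov's thesis (Yaroslavl, 2010). We have not been able to consult it, and claim no novelty for that case.

\begin{Thm}\label{thm:frattinifree}
An SR-group $G$ with $\Phi(G)=1$ is a direct product of groups $E_q$ and groups $\Dih(A)$ with $|A|$ odd.
\end{Thm}
\begin{proof}
Write $G=\left(\bigoplus_jM_j\right)\rtimes H$ with minimal normal subgroups $M_j$ and $H\leq\prod_jH_j$, where $H_j$ is the image of $H$ in $\GL(M_j)$. Each $M_j\rtimes H_j$ is a quotient of $G$, so Proposition~\ref{prop:primitive} applies to it. Call $j$ \emph{planar} if $(M_j,H_j)=(V_{q_j},\Delta_{q_j})$. We first show that $L_i:=H\cap H_i$ equals $H_i$ for planar $i$.

Let $x\in H$. Choose $v=(v_j)$ with all $v_j\neq0$, subject only to the condition that $s_{v_j}$ does not commute with $x_j$ whenever $j$ is planar and $x_j$ is a reflection. Choose $w_j\notin\F_{q_j}v_j$ if $j$ is planar and $x_j=1$, and put $w_j=0$ otherwise. Let $g\in H$ be the linear part of an element inverting both $u\mapsto xu+w$ and the translation by $v$. Then $g_j$ negates $v_j$ and inverts $x_j$, and it negates $w_j$ if $x_j=1$. Therefore
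\begin{equation}\label{eq:forced}
g_j=\begin{cases}
s_{v_j}&\text{if $j$ is planar and }x_j^2\neq1,\\
s_{v_j}\text{ or }-1&\text{if $j$ is planar and $x_j$ is a rotation of order two},\\
-1&\text{otherwise.}
\end{cases}
\end{equation}
For $x=1$ we obtain $-1\in H$. If $L_i$ contains a rotation $x$ with $x^2\neq1$, then \eqref{eq:forced} shows that it contains all the reflections $-s_{v_i}$, so that $L_i=H_i$.

Now fix a planar $i$ and choose $x$ with $x_i=\rho$. Let $g,g'$ arise from two choices of $v$ that differ only in $v_i$. The $i$-th component of $g\inv g'$ can be any rotation. Its other components have order at most two, and are trivial outside the second case of \eqref{eq:forced}. Squaring, we see that $L_i$ contains $\rho^2$. Thus $L_i=H_i$ unless $q_i=3$, and in all cases $L_i$ contains the element $-1$ of $H_i$. As this holds for every planar index, we can modify $x$ so that the second case of \eqref{eq:forced} does not occur. Then $L_i$ contains all rotations, and $L_i=H_i$ for $q_i=3$ as well.

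So the planar indices split off direct factors $E_{q_i}$. The $M_j$ of order two split off as factors $\Dih(1)$. We may therefore assume that all $M_j$ have odd prime order. For $x\in H$ let $J(x)=\{j\mid x_j=-1\}$. Given $x,y\in H$, consider the maps $u\mapsto xu+w$ and $u\mapsto yu+v$, where all $v_j\neq0$, and $w_j\neq0$ exactly for $j\notin J(x)$. Let $g$ be the linear part of an element inverting both. If $j\notin J(x)\cap J(y)$, one of the maps induces a nonzero translation on $M_j$, so $g_j=-1$. Otherwise they induce two distinct involutions, which generate the centerless group $M_j\rtimes H_j$, so $g_j=1$.

Thus $J(g)$ is the complement of $J(x)\cap J(y)$, and the sets $J(x)$ form a Boolean algebra of sets. Consequently $G$ is the direct product of the groups $\Dih\bigl(\bigoplus_{j\in J}M_j\bigr)$, where $J$ runs over its atoms.
\end{proof}

We call an SR-group $G$ \emph{basic} if $\Phi(G)$ has odd order and $G/\Phi(G)$ is a single group $E_q$, or a single group $\Dih(A)$ with $|A|$ odd. In the latter case $G$ is itself generalized dihedral, by Remark~\ref{rem:dih}.

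\begin{Lem}\label{lem:basic}
Let $G$ be basic with $G/\Phi(G)=E_q$, where $q=p^f$. If $q$ is even, then $G=E_q$. If $q$ is odd, then $G=P\rtimes\Delta_q$ for a $p$-group $P$ such that $P/P'\cong V_q$, and every $\Delta_q$-composition factor of $P$ is isomorphic to $V_q$ or $\delta$.
\end{Lem}
\begin{proof}
The group $G$ acts on its chief factors through $G/F(G)=\Delta_q$, and $P=O_p(G)$ maps onto $V_q$. Let $x\in P$ map to some $v\neq0$.

Suppose that $Z\leq\Phi(G)$ is a minimal normal subgroup of order prime to $p$, and let $z\in Z$. As $x$ and $z$ commute and have coprime orders, an element inverting $xz$ inverts both. Apply \eqref{eq:SR} to $xz$ and $y$. If $y\in P$ maps to a vector outside $\F_qv$, we find that $-1\in\Delta_q$ inverts $z$. If $y$ maps to $\rho$, we find that $s_v$ inverts $z$. But $-1$ is a product of two reflections and $|Z|$ is odd, a contradiction. So $\Phi(G)$ is a $p$-group, which settles the case of even $q$.

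For odd $q$ we get $G=P\rtimes\Delta_q$ by the Schur-Zassenhaus theorem, and $\Phi(G)=\Phi(P)$ by Maschke's theorem. If $P/P'$ is not elementary abelian, then its largest quotient $M$ of exponent $p^2$ has exactly two composition factors, both isomorphic to $V_q$. Each reflection negates $q^2$ elements of $M$, and by \eqref{eq:SR} with $y=\rho$ each element is negated by a reflection. This gives $(q+1)q^2\geq q^4$, which is false. So $P/P'\cong V_q$.

Let $Z$ be a chief factor within $P'$ on which $-1\in\Delta_q$ acts trivially. An element inverting $x$ and a nontrivial element of $Z$ cannot map to $-1$, so it maps to $s_v$. Hence all reflections invert $Z$, and $Z\cong\delta$. Now $-1$ acts as $(-1)^n$ on the $n$-th lower central factor $L_n$ of $P$. So for even $n$ all composition factors of $L_n$ are $\delta$, and all those of $L_{n+1}$, a quotient of $L_n\otimes V_q$, are $V_q$.
\end{proof}

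\begin{Prop}\label{prop:product}
An SR-group $G$ whose Frattini subgroup has odd order is a direct product of basic groups.
\end{Prop}
\begin{proof}
We use induction on $|\Phi(G)|$, starting from Theorem~\ref{thm:frattinifree}. Let $Z\leq\Phi(G)$ be a minimal normal subgroup, of exponent $p$, and write $G/Z=G_1\times\dots\times G_n$ with basic factors. By Lemma~\ref{lem:basic}, a chief factor of odd order of $G_i$ is either $V_q$, or of prime order. In the second case $G_i$ acts on it by a character $\varepsilon_i$, which is $\delta$ if $G_i/\Phi(G_i)=E_q$, and has kernel $A$ if $G_i=\Dih(A)$.

The module $Z\otimes\ol\F_p$ is a direct sum of Galois conjugates of a tensor product $Z_1\otimes\dots\otimes Z_n$ of irreducible $\ol\F_pG_i$-modules. Since $G$ does not split over $Z$, the K\"unneth formula yields integers $a_i\geq0$ with sum two and $H^{a_i}(G_i,Z_i)\neq0$ for all $i$. If $Z_i$ is nontrivial, then $a_i>0$. So at most two of the $G_i$ act nontrivially on $Z$. At least one does, since $Z$ is not central.

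Suppose that $G_1$ and $G_2$ do, so that $H^1(G_i,Z_i)\neq0$ for $i=1,2$. Let $K_i$ be the kernel of $Z_i$. Then $H^1(G_i/K_i,Z_i)=0$, because $G_i/K_i$ has a normal $p'$-subgroup without nonzero fixed vectors. By inflation and restriction there is a nonzero equivariant homomorphism $K_i\to Z_i$. Hence $Z_i$ is a constituent, over $\ol\F_p$, of a chief factor of $G_i$.

We now choose $x_i\in G_i$. If $Z_i=\varepsilon_i$, let $x_i$ be a preimage of $\rho$, or a nontrivial element of $A$, respectively. Every element inverting $x_i$ then acts on $Z_i$ as $-1$. If $Z_i$ is a constituent of $V_q$, let $x_i$ be a preimage of some $0\neq v\in V_q$. Every element inverting $x_i$ then acts on $Z_i$ as $-1$ or as $s_v$. The latter is not a scalar, since $\rho$ has no eigenvalue $\pm1$.

Thus an element of $G$ inverting a preimage of $x_1x_2$ acts on $Z$ either as the identity, or as one of at most three further maps, none of which is $-1$. By \eqref{eq:SR} every element of $Z$ is negated by one of these maps. So $Z$ is the union of three proper subspaces, which is impossible for odd $p$.

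We may therefore assume that $K=G_2\times\dots\times G_n$ acts trivially. As $H^0(G_1,Z)=0$ and $H^1(K,\F_p)=0$, the K\"unneth formula shows that the class of our extension is inflated from $G_1$. Hence $G\cong\tilde G_1\times K$ for an extension $\tilde G_1$ of $G_1$ by $Z$. Since $Z\leq\Phi(G)\cap\tilde G_1=\Phi(\tilde G_1)$, the group $\tilde G_1$ is basic.
\end{proof}

\section{Examples and Classification}
\label{sec:examples}

The first example is well known, see for instance \cite{GPPRV}.

\begin{Expl}\label{ex:dih}
Every group $\Dih(A)$ satisfies \eqref{eq:SR}. If $x,y\in A$, take any $g\notin A$. If exactly one of $x,y$ lies outside $A$, take that element. If both do, take $g=1$.
\end{Expl}

The second is the argument behind Prasad's multiplicity one theorem for trilinear forms \cite{Pra}.

\begin{Expl}\label{ex:quat}
Let $k$ be a nonarchimedean local field with residue field $\F_q$, and $D$ the quaternion division algebra over $k$, with canonical involution $x\mapsto x^*$. For $x,y\in D^\times$ there is $g\neq0$ such that $g$, $gx$ and $gy$ have reduced trace zero, since $\dim_kD=4$. Then $-gx=(gx)^*=-x^*g$, so $gxg\inv=x^*\in k^\times x\inv$, and likewise for $y$. Thus the profinite group
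\begin{equation*}
\Gamma_k=D^\times/k^\times
\end{equation*}
satisfies \eqref{eq:SR}, and its finite quotients are SR-groups.

Recall that $D=\tilde k\oplus\tilde k\Pi$, where $\tilde k$ is the unramified quadratic extension of $k$, $\Pi^2=\pi$ is a uniformizer of $k$, and $\Pi a=\ol a\Pi$ for $a\in\tilde k$. Let $\Lambda$ be the maximal order of $D$, and $U_n$ the image of $1+\Pi^n\Lambda$ in $\Gamma_k$. The images of $\Pi$ and of the roots of unity $\zeta\in\tilde k$ of order dividing $q^2-1$ generate a complement to $U_1$, of order $2(q+1)$. They act on $U_1/U_2\cong\F_{q^2}$ by $v\mapsto\ol v$ and $v\mapsto\zeta^{1-q}v$. Hence $\Gamma_k=U_1\rtimes\Delta_q$ and $\Gamma_k/U_2=E_q$. In particular every $E_q$ is an SR-group.
\end{Expl}

Up to and including Proposition~\ref{prop:rigid}, let $q=p^f$ be odd. To compare an abstract basic group with all the $\Gamma_k$ at once, we carry out the construction of $U_1$ over a two-dimensional ring. Let $W\subset\tilde W$ be the rings of Witt vectors of $\F_q\subset\F_{q^2}$, and write $\tilde W=W\oplus W\theta$ with a unit $\theta$ satisfying $\ol\theta=-\theta$. Let
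\begin{equation}\label{eq:rings}
R=W[[\pi]]\qquad\text{or}\qquad R=W[[\pi]]/(a),\quad a\equiv p\pmod\pi.
\end{equation}
As $a$ and $\pi$ generate the maximal ideal of the regular local ring $W[[\pi]]$, a ring of the second kind is a complete discrete valuation ring with uniformizer $\pi$ and residue field $\F_q$. Conversely, every such valuation ring is a quotient of $W[[\pi]]$ in which $\pi$ divides $p$, so it is of this form.

Put $\tilde R=R\otimes_W\tilde W$ and $\Lambda=\tilde R\oplus\tilde R\Pi$, with the same multiplication rules as above. Let $U_n(R)$ be the image of $1+\Pi^n\Lambda$ in $\Lambda^\times/R^\times$. Each element of the pro-$p$ group $U_1(R)$ has a unique representative
\begin{equation}\label{eq:normalform}
1+\pi c\theta+\beta\Pi,\qquad c\in R,\ \beta\in\tilde R.
\end{equation}
The group $\Delta_q$ acts on $U_1(R)$: a rotation multiplies $\beta$ by its Teichm\"uller representative, and the reflection $s\colon v\mapsto\ol v$ replaces $(c,\beta)$ by $(-c,\ol\beta)$. For a valuation ring $R$ with fraction field $k$ we recover $U_1(R)\rtimes\Delta_q=\Gamma_k$.

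The coefficient of $\Pi^n$ identifies $U_n(R)/U_{n+1}(R)$ with $\tilde R/\pi\tilde R$ for odd $n$, and with $(R/\pi R)\theta$ for even $n$. For odd $m$ and $\alpha,\beta\in\tilde R$ we have, modulo $\Pi^{m+n+1}$,
\begin{equation}\label{eq:comm}
[1+\alpha\Pi^m,1+\beta\Pi^n]\equiv
\begin{cases}
1+(\alpha\ol\beta-\ol\alpha\beta)\Pi^{m+n}&\text{if $n$ is odd},\\
1+\alpha(\ol\beta-\beta)\Pi^{m+n}&\text{if $n$ is even}.
\end{cases}
\end{equation}
These commutators cover $U_{m+n}(R)/U_{m+n+1}(R)$. In particular the $U_n(R)$ form the closed lower central series of $U_1(R)$. Over local fields, calculations of this type go back to Riehm \cite{Rie}.

\begin{Expl}\label{ex:Q}
Let $k$ have odd residue characteristic. For $m\geq1$ and any subgroup $N$ with $U_{2m+1}\leq N\leq U_{2m}$ we put
\begin{equation*}
Q(k,N)=\Gamma_k/N.
\end{equation*}
Such an $N$ is normal, since $\Gamma_k$ acts on $U_{2m}/U_{2m+1}$ by $\pm1$. These are all the open normal subgroups $N$ of $\Gamma_k$ contained in $U_2$. Indeed, if $n$ is maximal with $N\leq U_n$, then \eqref{eq:comm} gives $N\geq U_{n+1}$, and for odd $n$ the factor $U_n/U_{n+1}$ is irreducible.

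The group $Q(k,N)$ is a basic SR-group with Frattini subgroup $U_2/N$. Its order is $2(q+1)q^{3m-1}p^j$ with $0\leq j\leq f$. For $q=3$ the first orders are $72$, $216$ and $1944$.
\end{Expl}

Call a pro-$p$ group $X$ with a continuous action of $\Delta_q$ \emph{admissible} if $X/\Phi(X)\cong V_q$, and all $\Delta_q$-composition factors of its quotients by open invariant normal subgroups are isomorphic to $V_q$ or $\delta$. The groups $U_1(R)$ are admissible, and so is the group $P$ in Lemma~\ref{lem:basic}. We write $\gamma_n(X)$ for the closed lower central series. The next calculation is similar to those used for thin Lie algebras in \cite{CMNS}.

\begin{Lem}\label{lem:lie}
If $X$ is admissible, then the $\Z_p$-module $\gamma_n(X)/\gamma_{n+1}(X)$ is generated by $2f$ elements if $n$ is odd, and by $f$ elements if $n$ is even.
\end{Lem}
\begin{proof}
By Nakayama's lemma it suffices to bound the dimension of $L_n=(\gamma_n(X)/\gamma_{n+1}(X))\otimes_{\Z_p}\ol\F_p$. The graded Lie algebra $L=\bigoplus_nL_n$ is generated by $L_1=V_q\otimes\ol\F_p$, so $-1\in\Delta_q$ acts on $L_n$ as $(-1)^n$. Hence $V_q$ cannot occur in even degrees, and by Maschke's theorem $\Delta_q$ acts there by the character $\delta$.

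The space $L_1$ has a basis of eigenvectors $e_i$ and $e_i'=se_i$ of $\rho$, for $0\leq i<f$, with eigenvalues $\zeta^{p^i}$ and $\zeta^{-p^i}$, where $\zeta$ has order $q+1$. For $i\neq j$ we have $0<|p^i\pm p^j|<q+1$. Since $\rho$ is trivial on $L_2$, the elements $e_i,e_i'$ commute with $e_j,e_j'$. So $L$ is the sum of the $f$ subalgebras generated by the pairs $e=e_i$, $e'=e_i'$.

We show that such a subalgebra has dimension at most one in each even degree, and at most two in each odd degree. Degree two is spanned by $[e,e']$. If degree $2n$ is spanned by $h$, then degree $2n+1$ is spanned by $[h,e]$ and $[h,e']$. The elements $[[h,e],e]$ and $[[h,e'],e']$ vanish, because $\zeta^{\pm2p^i}\neq1$. Finally
\begin{equation*}
-[[h,e],e']=s[[h,e],e']=-[[h,e'],e],
\end{equation*}
so degree $2n+2$ is again spanned by one element.
\end{proof}

\begin{Prop}\label{prop:rigid}
A basic group $G$ with $G/\Phi(G)=E_q$ and $q$ odd is isomorphic to $Q(k,N)$ for some local field $k$ with residue field $\F_q$ and some $N$.
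\end{Prop}
\begin{proof}
Write $G=P\rtimes\Delta_q$ as in Lemma~\ref{lem:basic}, and put $\U=U_1(W[[\pi]])$. The lower central factors of $\U$ are alternately $\tilde W$ and $W\theta$, hence free $\Z_p$-modules of ranks $2f$ and $f$.

We first show that $P$ is an equivariant quotient of $\U$. In the fiber product of $\U$ and $P$ over $V_q$, choose a closed invariant subgroup $X$ that is minimal subject to mapping onto $V_q$; it exists by compactness and Zorn's lemma. The map $X/\Phi(X)\to V_q$ has an equivariant section because $p\nmid|\Delta_q|$, so it is an isomorphism by minimality. Hence $X$ is admissible. It maps onto both $\U$ and $P$, since it maps onto their Frattini quotients. By Lemma~\ref{lem:lie}, the map $X\to\U$ induces isomorphisms on all lower central factors. As $\bigcap_n\gamma_n(X)=1$, it is an isomorphism. We obtain an equivariant surjection $\U\to P$; let $M$ be its kernel.

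Since $P/P'$ has exponent $p$, the image of $M$ in $\U/\gamma_2(\U)=\tilde W$ contains $p$. The preimage of $p$ in $M$ is an $s$-invariant coset of a pro-$p$ group. Its images in the finite quotients of $\U$ by open invariant normal subgroups have odd cardinality, so by compactness it contains a fixed point of $s$. By \eqref{eq:normalform} this means
\begin{equation*}
1+a\Pi\in M\quad\text{for some }a\in W[[\pi]]\text{ with }a\equiv p\pmod\pi.
\end{equation*}
Put $R=W[[\pi]]/(a)$, and let $k$ be its fraction field.

Let $M_0\leq M$ be the smallest closed invariant normal subgroup of $\U$ containing $1+a\Pi$. Its image in $\tilde W$ is $p\tilde W$, because the rotations generate the ring $\tilde W$ over $\Z_p$. So $\U/M_0$ is admissible with abelianization $V_q$, and all its lower central factors have exponent dividing $p$. By Lemma~\ref{lem:lie} their orders are at most $q^2$ and $q$, alternately. These are exactly the orders of the lower central factors of $U_1(R)$. Reduction modulo $a$ gives an equivariant map $\U/M_0\to U_1(R)$, which is onto by \eqref{eq:normalform}, and therefore an isomorphism.

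Thus $G$ is the quotient of $U_1(R)\rtimes\Delta_q=\Gamma_k$ by an open normal subgroup $N\leq U_1$. As $P/P'\cong V_q$, we have $N\leq U_2$.
\end{proof}

We can now answer \cite[Problem 11.94]{Kou} up to the subgroup $O_2(\Phi(G))$.

\begin{Thm}\label{thm:main}
A finite group is an SR-group with Frattini subgroup of odd order if and only if it is a direct product of groups of the following kinds:
\begin{enumerate}
\item $\Dih(A)$, where $A$ is abelian of odd order;
\item $E_q$, where $q$ is a power of two;
\item $Q(k,N)$, where $k$ is a local field of odd residue characteristic.
\end{enumerate}
In particular, $G/O_2(\Phi(G))$ is such a product for every SR-group $G$. The SR-groups without nontrivial normal $2$-subgroups are precisely the direct products of groups of kind (1) with $A\neq1$ and groups of kind (3).
\end{Thm}
\begin{proof}
The listed groups are SR-groups with Frattini subgroup of odd order by Examples~\ref{ex:dih}, \ref{ex:quat} and~\ref{ex:Q}, and so are their direct products. The converse follows from Proposition~\ref{prop:product}, since the basic groups have been determined in Remark~\ref{rem:dih}, Lemma~\ref{lem:basic} and Proposition~\ref{prop:rigid}. The Frattini subgroup of $G/O_2(\Phi(G))$ always has odd order. Finally, the listed groups with a nontrivial normal $2$-subgroup are $\Dih(1)$ and those of kind (2).
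\end{proof}

The following sharpens the solvability theorem of \cite{KC}, and needs no hypothesis on the Frattini subgroup.

\begin{Cor}\label{cor:structure}
Let $G$ be an SR-group.
\begin{enumerate}
\item $G/F(G)$ is a direct product of groups of order two and dihedral groups $\Delta_q$. In particular $G''$ is nilpotent, and the Fitting height of $G$ is at most three.
\item For an odd prime $p$, the $p$-length of $G$ is at most one. A Sylow $p$-subgroup of $G$ is a direct product of an abelian group and groups $U_1/N$ as in Example~\ref{ex:Q}, for local fields of residue characteristic $p$. Every such product is a Sylow subgroup of some SR-group.
\end{enumerate}
The bound in (1) is sharp, and there is no bound on the derived length of SR-groups.
\end{Cor}
\begin{proof}
Passing to $G/O_2(\Phi(G))$ changes neither $G/F(G)$, nor the Sylow $p$-subgroups and the $p$-length for odd $p$. So (1) and (2) can be read off from Theorem~\ref{thm:main}. The group $E_2\cong S_4$ has Fitting height three. For a fixed $k$ of odd residue characteristic, \eqref{eq:comm} shows that the closed commutator subgroup of $U_n$ contains $U_{2n+1}$. Hence the derived length of $\Gamma_k/U_m$ tends to infinity with $m$.
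\end{proof}

In the absence of factors of kind (2), only central chief factors are left undetermined.

\begin{Cor}\label{cor:hypercenter}
Let $G$ be an SR-group with no quotient $E_q$ for even $q$. Then $O_2(G)$ is the hypercenter of $G$, and $G$ modulo its hypercenter is a direct product of groups $\Dih(A)$ and $Q(k,N)$.
\end{Cor}
\begin{proof}
By Theorem~\ref{thm:frattinifree} we have $G/F(G)=C_2^n\times\prod_i\Delta_{q_i}$, where the $E_{q_i}$ are the factors of $G/\Phi(G)$ that are not generalized dihedral. All $q_i$ are odd. Let $Z$ be a chief factor within $O_2(G)$; the normal subgroup $C_2^n$ acts trivially on it. Choose nonzero vectors $v_i\in V_{q_i}$, an element $x\in F(G)$ of odd order mapping to $(v_i)$, and $y\in G$ mapping to $\rho$ in each $\Delta_{q_i}$. For $z\in O_2(G)$, an element inverting $xz$ and $y$ inverts $z$, and has components $s_{v_i}$. So every tuple of reflections acts trivially on $Z$. These tuples generate a normal subgroup of $\prod_i\Delta_{q_i}$ whose index is a power of two, so $Z$ is central. Conversely, central chief factors of an SR-group have order two. The last assertion is Theorem~\ref{thm:main} for $G/O_2(G)$.
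\end{proof}

\begin{Rem}\label{rem:open}
What remains of Strunkov's problem is to find the SR-groups among the Frattini extensions of the groups in Theorem~\ref{thm:main} by $2$-groups. This includes the simply reducible $2$-groups, of which there are $803$ of order $1024$ by \cite{Luan}, and the finite quotients of $\Gamma_k$ in residue characteristic two. Our proofs of Propositions~\ref{prop:product} and~\ref{prop:rigid} need an odd prime, and we have no classification in these cases.
\end{Rem}

\end{document}
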